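\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PN}{\mathcal{N}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\ini}{\mathsf{i}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\qsrc}{q_{\mathrm{src}}}
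\newcommand{\qtgt}{q_{\mathrm{tgt}}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\ACK}{\textup{ACKERMANN}}
\newcommand{\PSPACE}{\textup{PSPACE}}

\title{A trichotomy for generalised soundness of reset workflow nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reset workflow nets model business processes in which activities can be cancelled. Blondin, Finkel, Hofman, Mazowiecki and Offtermatt proved that generalised soundness of such nets is undecidable. Their reduction uses four reset transitions and unboundedly many reset arcs. They left the case of fewer reset transitions open, and conjectured decidability for one.

We determine the complexity of generalised soundness for every arrangement of reset arcs. If at most one place is reset, the problem is PSPACE-complete. Otherwise, it is Ackermann-complete if the sets of places reset by the transitions form a chain, and undecidable if they do not. In particular, the conjecture holds, and two reset arcs already cause undecidability. We also find the exact decidability border for $k$-soundness, where three reset arcs are needed for undecidability. Finally, we show that every property lying between generalised soundness and $1$-soundness is Ackermann-hard, and that this bound is attained.
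\end{abstract}

\section{Introduction}

A \emph{workflow net}~\cite{Aal97} is a Petri net that describes how the cases of a business process are handled. Each case starts as a token in an initial place $\ini$ and is meant to end as a token in a final place $\fin$. Many process languages also let one task cancel others. This is modelled by \emph{reset arcs}, through which a transition empties a place regardless of its content~\cite{AHH09}.

\subsection{Soundness}

A net is \emph{$k$-sound} if every execution that starts with $k$ cases can be extended to one that completes all $k$ of them and leaves nothing behind. It is \emph{generalised sound} if it is $k$-sound for every $k\ge1$. Without resets, $k$-soundness is EXPSPACE-complete, and generalised soundness is decidable~\cite{HSV04} and in fact PSPACE-complete~\cite{BMO22}.

With resets, $k$-soundness was shown undecidable by van der Aalst et al.~\cite{AHH09}. Generalised soundness was settled much later by Blondin, Finkel, Hofman, Mazowiecki and Offtermatt~\cite{BFHMO24}, whose work is the closest to ours. They prove that it is undecidable too. They also construct, for each $k$, a decidable \emph{$k$-in-between sound} property, i.e.\ one that follows from generalised soundness and implies $j$-soundness for all $j\in[1..k]$.

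Their paper raises two questions. First, their reduction needs four reset transitions, and it resets all control places of a simulated machine. What happens with fewer reset transitions? They conjecture decidability for a single one. Second, their in-between algorithm is not primitive recursive. Is there a cheaper in-between property?

\subsection{Our contribution}

We answer the first question by a complete classification. The \emph{reset set} of a transition is the set of places that it resets. The \emph{pattern} of a net is the bipartite graph formed by its reset arcs and their endpoints, up to renaming of places and of transitions. A pattern is \emph{nested} if its reset sets are totally ordered by inclusion. Fixing a pattern puts no restriction on the remaining nodes or on the normal arcs. As in~\cite{BFHMO24}, arcs carry no weights.

\begin{theorem}\label{thm:main}
Let $H$ be a pattern. Generalised soundness of reset workflow nets with pattern $H$ is
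\begin{enumerate}
\item $\PSPACE$-complete if $H$ has at most one place;
\item $\ACK$-complete if $H$ has at least two places and is nested;
\item undecidable, and more precisely $\Pi^0_1$-complete, if $H$ is not nested.
\end{enumerate}
In each case, the upper bound holds uniformly over all patterns of that kind.
\end{theorem}

Thus, generalised soundness is decidable with one reset transition, as conjectured. It is undecidable with two reset arcs, which is optimal simultaneously in the number of reset arcs, of reset transitions and of places that are reset.

The obstacle to undecidability with two arcs is that arbitrarily many cases may start a simulation at the same time, and that the control places cannot be reset to get rid of the extra ones. We let one of the two reset arcs do two jobs: it tests a counter for zero, and it certifies that only one case is active. The use of unboundedly many cases is unavoidable, as our second result shows.

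\begin{theorem}\label{thm:ksound}
Let $H$ be a pattern and let $k\ge1$. The $k$-soundness problem for reset workflow nets with pattern $H$ is undecidable iff $H$ has two incomparable reset sets whose union misses some place of $H$.
\end{theorem}

So $k$-soundness is decidable if at most two transitions reset, or if at most two places are reset, while it is undecidable with three reset arcs. Generalised soundness is the easier notion in the absence of resets, but it is the first to become undecidable. The table summarises both theorems.

\begin{center}
\begin{tabular}{lll}
\toprule
Pattern & Generalised soundness & $k$-soundness\\
\midrule
at most one place & \PSPACE-complete & decidable\\
nested, at least two places & \ACK-complete & decidable\\
not nested, all incomparable pairs cover its places & undecidable & decidable\\
any other & undecidable & undecidable\\
\bottomrule
\end{tabular}
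\end{center}

Our last result answers the second question negatively.

\begin{theorem}\label{thm:between}
\leavevmode
\begin{enumerate}
\item Let $\mathcal P$ be a property of reset workflow nets that holds for all generalised sound nets, and fails for all nets that are not $k$-sound for any $k\ge1$. Then $\mathcal P$ is $\ACK$-hard. In particular, every $k$-in-between sound property is $\ACK$-hard.
\item For every $k\ge1$, some $k$-in-between sound property belongs to $\ACK$.
\end{enumerate}
\end{theorem}

The second item is a modest sharpening of~\cite{BFHMO24}, where ``Ackermannian'' bounds may compose several Ackermannian functions. We avoid such compositions so that the two bounds match.

\subsection{Further related work}

The undecidability of reachability in reset Petri nets goes back to Araki and Kasami~\cite{AK76}; see also~\cite{DFS98}. We borrow from this line of work the idea of comparing a counter that is reset with a copy that is not. Dufourd, Jan\v{c}ar and Schnoebelen~\cite{DJS99} located the border for boundedness between two and three reset arcs. Hierarchies of special arcs are studied in~\cite{ACDJS17}, and acyclic nets with resets in~\cite{CCHMS23}.

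For nested patterns, we rely on the decidability of reachability with nested zero tests, due to Reinhardt~\cite{Rei08}, and on the upper bound of Guttenberg, Czerwi\'nski and Lasota~\cite{GCL25}. Our characterisation of generalised soundness combines the full reset runs of~\cite{BFHMO24} with a finite generation argument in the spirit of~\cite{HSV04,BMO22}.

\subsection{Paper organization}

Section~\ref{sec:prelim} fixes notation and lists the results that we use. Section~\ref{sec:two} proves undecidability with two reset arcs. Section~\ref{sec:dec} treats the nested patterns and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:ksound} and~\ref{thm:between} are proved in Sections~\ref{sec:ksound} and~\ref{sec:between}.

\section{Preliminaries}\label{sec:prelim}

Let $\N=\{0,1,\dots\}$ and $[a..b]=\{a,\dots,b\}$. For a finite set $P$, we order $\N^P$ componentwise and write its elements as formal sums, such as $2p+q$. A subset of $P$ is identified with the sum of its elements. For $\m\in\N^P$ and $S\subseteq P$, let $\m(S)=\sum_{p\in S}\m(p)$ and $|\m|=\m(P)$. We view $\N^S$ as the set of vectors of $\N^P$ that vanish outside $S$. The \emph{$S$-part} $\m|_S\in\N^S$ agrees with $\m$ on $S$. The \emph{support} of $\m$ is $\{p:\m(p)>0\}$.

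\subsection{Petri nets}

A \emph{reset Petri net} has finite sets $P$ of places and $T$ of transitions. Each $t\in T$ has a preset $\pre t\subseteq P$, a postset $\post t\subseteq P$ and a reset set $Z_t\subseteq P$. We display $t$ as $\pre t\Rightarrow\post t$, and $Z_t$ is empty unless stated otherwise. There are \emph{normal arcs} from $\pre t$ to $t$ and from $t$ to $\post t$, and a \emph{reset arc} $(p,t)$ for each $p\in Z_t$. If $Z_t\neq\emptyset$, then $t$ is a \emph{reset transition}. A place is \emph{resettable} if it belongs to some reset set.

A \emph{marking} is a vector $\m\in\N^P$. Transition $t$ can be fired in $\m$ if $\m\ge\pre t$. Firing subtracts $\pre t$, then empties the places of $Z_t$, and then adds $\post t$. We write $\m\trans{\pi}\m'$ if the sequence $\pi\in T^*$ leads from $\m$ to $\m'$, and $\m\reach\m'$ if there is such a \emph{run}. We say that $\m$ can \emph{cover} $\vv$ if $\m\reach\m'\ge\vv$ for some $\m'$. The following form of monotonicity is immediate by induction on $\pi$.

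\begin{lemma}\label{lem:mono}
If $\m\trans{\pi}\m'$ and $\vv\in\N^P$, then $\m+\vv\trans{\pi}\m'+\vv|_{K}$, where $K$ is the set of places that no transition of $\pi$ resets.
\end{lemma}

\subsection{Counter machines and Ackermannian complexity}

We write $\ACK$ for the class $\mathbf F_\omega$ of~\cite{Sch16}. It is closed under complement and under primitive recursive Turing reductions. Hardness refers to primitive recursive many-one reductions.

A \emph{counter machine} has a finite set $Q$ of states, finitely many counters over $\N$, and edges $(s,o,s')$ with $s,s'\in Q$. The operation $o$ is an increment $\op{inc}_j$, a decrement $\op{dec}_j$ (blocked at zero), a zero test $\op{zero}_j$ or a reset $\op{reset}_j$ of counter $j$. A \emph{VASS} only has increments and decrements, and a \emph{reset VASS} may also have resets. A \emph{Minsky machine} has two counters, with increments, decrements and zero tests. \emph{Reachability} asks whether $\qsrc(\zero)\reach\qtgt(\zero)$ for given states $\qsrc,\qtgt$. \emph{State reachability} allows arbitrary final counter values. We use these known results.

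\begin{enumerate}
\item[(F1)] Reachability for Minsky machines is $\Sigma^0_1$-complete~\cite{Min67}.
\item[(F2)] Reachability for VASS is $\ACK$-hard~\cite{CO21,Ler21}.
\item[(F3)] State reachability for reset VASS and coverability for reset Petri nets are $\ACK$-complete~\cite{Sch10,FFSS11,Sch16}. Moreover, one can compute the minimal markings that can cover a given marking~\cite{FS01}.
\item[(F4)] Reachability is decidable~\cite{Rei08}, and belongs to $\ACK$~\cite{GCL25}, for VASS extended with \emph{nested zero tests}, i.e.\ tests of the form ``counters $1,\dots,j$ are all zero''.
\item[(F5)] Let $A$ be an integer matrix with $r$ rows, such that the absolute values in each row sum to at most $a$. Every solution of $A\vv=\zero$ over $\N$ is a sum of solutions over $\N$ that satisfy $|\vv|\le(1+a)^r$~\cite{Pot91}.
\end{enumerate}

A sequence of transitions is \emph{nested} if their reset sets are totally ordered by inclusion. We apply (F4) through the next lemma, where semilinear sets are given by bases and periods.

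\begin{lemma}\label{lem:nested}
The following problem is in $\ACK$: given a reset Petri net, semilinear sets $X,Y$ of markings and a set $K$ of places, is there a nested run from $X$ to $Y$ that resets every place of $K$?
\end{lemma}

\begin{proof}
For each chain of reset sets, keep the transitions whose reset set is empty or in the chain. Order the places so that each set of the chain is an initial segment. A VASS with nested zero tests simulates a transition $t$ as follows: subtract $\pre t$, decrement the counters of $Z_t$ at will, test them all for zero, and add $\post t$. Its state records which places have been reset. It starts by generating a vector of $X$. Once all of $K$ has been reset, it may stop by subtracting a vector of $Y$. This gives at most exponentially many instances of (F4), each of at most exponential size.
\end{proof}

\subsection{Workflow nets and soundness}

A \emph{prenet} is a reset Petri net with two distinguished places $\ini\neq\fin$ such that, for every transition $t$, the sets $\pre t$ and $\post t$ are nonempty, $\ini\notin\post t$ and $\fin\notin\pre t\cup Z_t$. It is a \emph{reset workflow net} if, along normal arcs, every node is reachable from $\ini$ and can reach $\fin$. A prenet is \emph{$k$-sound} if $k\ini\reach\m$ implies $\m\reach k\fin$, and \emph{generalised sound} if this holds for all $k\ge1$. Note that tokens in $\fin$ are never removed and have no influence on what can be fired.

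\begin{lemma}\label{lem:final}
The following holds in every prenet.
\begin{enumerate}
\item If $k\in\N$, $\m\ge k\fin$ and $\m\reach k\fin$, then $\m=k\fin$.
\item The prenet is $k$-sound iff every marking reachable from $k\ini$ can cover $k\fin$, and none of them is strictly greater than $k\fin$.
\end{enumerate}
Consequently, $k$-soundness and generalised soundness are in $\Pi^0_1$.
\end{lemma}

\begin{proof}
The last step of a nonempty run to $k\fin$ produces a token, necessarily in $\fin$. So the run starts with fewer than $k$ tokens in $\fin$. This proves the first item, and the second follows. By the second item and (F3), unsoundness is semi-decidable.
\end{proof}

\subsection{Padding}

The next lemma allows us to prove lower bounds with prenets and small patterns.

\begin{lemma}\label{lem:pad}
Let $H$ be a pattern. Given a prenet $\W$ whose pattern is an induced subgraph of $H$, one can construct in polynomial time a reset workflow net with pattern $H$ that, for each $k$, is $k$-sound iff $\W$ is.
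\end{lemma}

\begin{proof}
Add the missing places, transitions and reset arcs of $H$, and one more place $z$. Give each added transition preset and postset $\{z\}$. Then add a transition whose preset consists of all places but $\fin$, and whose postset consists of all places but $\ini$. Now every node is reachable from $\ini$ and can reach $\fin$. All new transitions need a token in $z$, so from $k\ini$ none of them is ever fired and the new places stay empty. Since the subgraph is induced, each new reset arc has a new endpoint. Hence the runs from $k\ini$ are unchanged.
\end{proof}

\section{Two reset arcs suffice for undecidability}\label{sec:two}

This section is devoted to the following reduction.

\begin{proposition}\label{prop:two}
Given a Minsky machine $\M$ with states $\qsrc,\qtgt$, one can construct a prenet $\W$ that is generalised sound iff $\qsrc(\zero)$ cannot reach $\qtgt(\zero)$. The only reset arcs of $\W$ are $(x_1,r_1)$ and $(x_2,r_2)$, where $x_1\ne x_2$ and $r_1\ne r_2$.
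\end{proposition}

Let us first give the idea. Counter $j$ is stored both in $x_j$, which can be reset, and in $y_j$, which cannot. Any activity can be aborted and sent through a cleaning route that empties $x_1$ and $x_2$. So the only way to be unsound is to complete all cases with a token left in $x_1$ or $x_2$. Each active case needs one token from $x_2$ in order to exit, but $r_2$ leaves exactly one token there. If $r_2$ is fired while two cases are active, or while $y_2$ is nonempty, then there is a shortage, and something has to be aborted later.

\paragraph{The construction.}
Let $Q$ be the set of states of $\M$. Let $Q'=Q\cup\{c_0,c_1,c_2,c_3\}$, and extend $\M$ with the four edges
\[
c_0\trans{\op{zero}_2}c_1\trans{\op{zero}_1}c_2\trans{\op{zero}_2}c_3
\qquad\text{and}\qquad
c_1\trans{\op{zero}_1}\qsrc .
\]
Let $E_j$ be the set of all edges, old or new, labelled by $\op{zero}_j$. The set of \emph{control places} is $C=Q'\cup\{w_e:e\in E_1\cup E_2\}$, and their tokens are \emph{control tokens}. The other places are $\ini,\fin,g$, and $x_j,y_j,a_j,b_j$ for $j\in\{1,2\}$. There are five distinguished transitions:
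\begin{align*}
\op{enter}&\colon\ g\Rightarrow c_0+x_2, &
r_1&\colon\ a_1\Rightarrow b_1, && \text{resetting } x_1,\\
\op{exit}&\colon\ c_3+x_2\Rightarrow\fin, &
r_2&\colon\ a_2+x_2\Rightarrow b_2+x_2, && \text{resetting } x_2,\\
\op{mark}&\colon\ \qtgt\Rightarrow c_2+x_1 .
\end{align*}
The edges of the extended machine are translated as follows:
\begin{align*}
(s,\op{inc}_j,s')&\colon\quad s+\ini\Rightarrow s'+x_j+y_j,\\
(s,\op{dec}_j,s')&\colon\quad s+x_j+y_j\Rightarrow s'+\fin,\\
e=(s,\op{zero}_j,s')&\colon\quad s\Rightarrow w_e+a_j\quad\text{and}\quad w_e+b_j\Rightarrow s'.
\end{align*}
We refer to the last two as a \emph{$j$-call} and a \emph{return}. To \emph{traverse} $e\in E_j$ is to fire its call, then $r_j$, and then its return. Finally, there are the \emph{aborts}
\[
p\Rightarrow g\quad(p\in Q'\cup\{\ini,y_1,y_2\}),
\qquad
w_e+a_j\Rightarrow g\ \text{ and }\ w_e+b_j\Rightarrow g\quad(e\in E_j).
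\]
By inspection, every marking $\m$ reachable from $k\ini$ satisfies
\begin{align}
\m(C\cup\{\ini,g,y_1,y_2,\fin\})&=k,\label{eq:inv1}\\
\m(a_j)+\m(b_j)&=\textstyle\sum_{e\in E_j}\m(w_e)\qquad\text{for } j\in\{1,2\}.\label{eq:inv2}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We show that $\qsrc(\zero)\reach\qtgt(\zero)$ iff $\W$ is not generalised sound.

\medskip\noindent$\Rightarrow$)
Take a run from $\qsrc(\zero)$ to $\qtgt(\zero)$. It has some number $h$ of increments, and $h$ decrements. From $(h+1)\ini$, move one token to $g$, fire $\op{enter}$, and traverse the edges from $c_0$ via $c_1$ to $\qsrc$. Then simulate the run. Throughout the simulation, $x_1$ has as many tokens as $y_1$, and $x_2$ has one more than $y_2$. We arrive at $\qtgt+x_2+h\fin$. Fire $\op{mark}$, traverse the edge from $c_2$ to $c_3$, and fire $\op{exit}$. The result is $(h+1)\fin+x_1$, so $\W$ is not $(h+1)$-sound by Lemma~\ref{lem:final}.

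\medskip\noindent$\Leftarrow$)
Let $k\ge1$ and $k\ini\trans{\pi}\m_*$, where $\m_*$ cannot reach $k\fin$.

\begin{claim}\label{cl:end}
We have $\m_*=k\fin+\alpha_1x_1+\alpha_2x_2$ for some $\alpha_1,\alpha_2\in\N$ with $\alpha_1+\alpha_2>0$.
\end{claim}

Suppose that $\m_*(\fin)<k$. By~\eqref{eq:inv2}, aborts can empty all places except $g,\fin,x_1,x_2$. By~\eqref{eq:inv1}, this leaves $k-\m_*(\fin)>0$ tokens in $g$. For each of them in turn, fire $\op{enter}$, traverse the edges along $c_0,c_1,c_2,c_3$, and fire $\op{exit}$. Each such round is fireable and ends with $x_1$ and $x_2$ empty. So we reach $k\fin$, a contradiction. Hence $\m_*(\fin)=k$, and the claim follows from~\eqref{eq:inv1} and~\eqref{eq:inv2}.

\medskip
Marking $\fin$ requires a control token, so $\op{enter}$ occurs in $\pi$. Let $\sigma$ be the part of $\pi$ after its last occurrence. Only $\op{enter}$ consumes from $g$, and $\m_*(g)=0$. Thus \emph{$\sigma$ contains no abort}. Every step of $\sigma$ is therefore $r_1$ or $r_2$, or moves one control token, or removes one control token by $\op{exit}$. We give identities to the control tokens, choosing arbitrarily which one is used when several share a place. Let $\tau$ be the token created by the last $\op{enter}$. By Claim~\ref{cl:end}, it exits during $\sigma$.

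\begin{claim}\label{cl:alone}
Whenever $r_2$ is fired in $\sigma$, place $y_2$ is empty and there is exactly one control token. Moreover, $r_2$ is fired in $\sigma$, and $\alpha_2=0$.
\end{claim}

Let $\delta(\m)=\m(x_2)-\m(y_2)-\m(C)$. Transition $r_2$ cannot increase $\delta$, as it needs a token in $x_2$ and leaves exactly one. All other transitions of $\sigma$ preserve $\delta$. Since $\delta(\m_*)=\alpha_2$, we have $\delta\ge\alpha_2\ge0$ throughout $\sigma$. A marking $\m$ that immediately follows $r_2$ satisfies $\m(x_2)=1$, and $\m(C)\ge1$ by~\eqref{eq:inv2}. This forces $\m(y_2)=0$, $\m(C)=1$ and $\alpha_2=0$. Finally, the first move of $\tau$ is a $2$-call, which marks $a_2$. Only $r_2$ consumes from $a_2$ in $\sigma$, and $\m_*(a_2)=0$. So $r_2$ is fired, which proves the claim.

\begin{claim}\label{cl:first}
At the first firing of $r_2$ in $\sigma$, the only control token is $\tau$, and it is in place $w_e$ for $e=(c_0,\op{zero}_2,c_1)$.
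\end{claim}

Just before this firing, $a_2$ holds one token, by Claim~\ref{cl:alone} and~\eqref{eq:inv2}. No earlier step of $\sigma$ has consumed from $a_2$, so at most one $2$-call has been made in $\sigma$ so far. But $\tau$ must make two $2$-calls before it exits, one from $c_0$ and one from $c_2$. Hence $\tau$ is still present, and it is the only control token. By~\eqref{eq:inv2}, it is in some $w_e$ with $e\in E_2$. As it has made only one $2$-call, $e$ is the edge leaving $c_0$. This proves the claim.

\medskip
From then on $\tau$ is alone. By~\eqref{eq:inv2}, each later $j$-call is followed by exactly one firing of $r_j$ and then by the matching return. By Claims~\ref{cl:end} and~\ref{cl:alone}, we have $\alpha_1>0$. So $\tau$ does not take the edge from $c_1$ to $c_2$, after which $x_1$ would stay empty. It thus goes from $c_1$ to $\qsrc$, follows a path $\rho$ of $\M$ to $\qtgt$, fires $\op{mark}$, goes to $c_3$ and exits.

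It remains to check that the contents of $y_1,y_2$ make $\rho$ a run from $\qsrc(\zero)$ to $\qtgt(\zero)$. They follow the increments and decrements of $\rho$. Both are empty at the end of $\rho$, since they do not change afterwards. By Claim~\ref{cl:alone}, $y_2$ is empty at each test $\op{zero}_2$, including the one leaving $c_0$, and hence at the start of $\rho$. Between the arrival of $\tau$ in $c_1$ and the end of $\rho$, the difference $\m(x_1)-\m(y_1)$ never increases. It is nonnegative at the end of $\rho$, and hence throughout this period. So $y_1$ is empty whenever $r_1$ is fired in this period. This covers all tests $\op{zero}_1$ of $\rho$, and also the one that leads from $c_1$ to the start of $\rho$. Thus $\qsrc(\zero)\reach\qtgt(\zero)$.
\end{proof}

\section{Nested patterns}\label{sec:dec}

We now turn to the decidable side of Theorem~\ref{thm:main}. Section~\ref{ssec:char} characterises generalised soundness, for arbitrary resets, by four conditions. Three of them are always decidable. The fourth is decided for nested patterns in Section~\ref{ssec:ack}, and much more efficiently for one resettable place in Section~\ref{ssec:pspace}.

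\subsection{Balanced pairs and leaks}\label{ssec:char}

Following~\cite{HSV04,BFHMO24}, a transition is \emph{nonredundant} if it occurs in a run from $k\ini$ for some $k$. Deleting the other transitions from a prenet gives a prenet with the same runs from each $k\ini$. In this subsection, $\W$ is a prenet all of whose transitions are nonredundant. Let $Z$ be its set of resettable places and let $S=P\setminus Z$. Let $\Delta(t)=\post t|_S-\pre t|_S$, and extend $\Delta$ additively to sequences. Firing $\pi$ changes the $S$-part of a marking by exactly $\Delta(\pi)$. We set $B=(|T|+3)^{|P|}$.

\begin{definition}
Assume that $\ini\in S$. A pair $(k,\m)\in\N\times\N^S$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
\m=k\ini+\sum_{t\in T}n_t\,\Delta(t)\qquad\text{for some numbers } n_t\in\N.
\end{equation}
It is \emph{small} if these numbers can be chosen so that $k+|\m|+\sum_tn_t\le B$. A \emph{leak} is a run from a marking of $\N^S$ to a marking $k\fin+\vv$ with $k\in\N$ and $\vv\in\N^Z\setminus\{\zero\}$.
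\end{definition}

Equation~\eqref{eq:bal} is a homogeneous system in the unknowns $k$, $\m$ and $n_t$. By (F5), \emph{every balanced pair is a sum of small ones}. Note that the first marking of a leak is not required to be reachable.

\begin{proposition}\label{prop:char}
The prenet $\W$ is generalised sound iff these conditions all hold:
\begin{enumerate}
\item[\textup{(C1)}] $\ini\in S$;
\item[\textup{(C2)}] every small pair of the form $(0,\m)$ has $\m=\zero$;
\item[\textup{(C3)}] for every small pair $(k,\m)$, some marking with $S$-part $k\fin$ is reachable from $\m$;
\item[\textup{(C4)}] there is no leak.
\end{enumerate}
\end{proposition}

We need one lemma for each direction.

\begin{lemma}\label{lem:complete}
Assume \textup{(C1)} and \textup{(C3)}. If $k\ini\reach\m$, then $\m$ can reach a marking with $S$-part $k\fin$.
\end{lemma}

\begin{proof}
The pair $(k,\m|_S)$ is balanced, so it is a sum of small pairs $(k_j,\m_j)$. Fire the runs given by (C3) one after the other. This is possible by Lemma~\ref{lem:mono}, since the summands $\m_j\in\N^S$ that are not yet used survive all resets. The final $S$-part is $\sum_jk_j\fin=k\fin$.
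\end{proof}

The second lemma adapts the simulation of skeletons by means of full reset runs from~\cite{BFHMO24}. The difference is that it realises all solutions of~\eqref{eq:bal}, whether or not they come from a run.

\begin{lemma}\label{lem:realise}
If $\W$ is generalised sound, then:
\begin{enumerate}
\item $\ini\in S$;
\item there is a run $z\ini\trans{\zeta}z\fin$ in which every transition occurs;
\item for every balanced pair $(k,\m)$, there is $\ell\in\N$ such that $(k+\ell)\ini\reach\m+\ell\fin$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $t\in T$, fix a run $k_t\ini\trans{\pi_t}\vu_t\trans{t}\vv_t$. We have $k_t\ge1$ as presets are nonempty.

If $t$ resets $\ini$, then Lemma~\ref{lem:mono} gives $(k_t+1)\ini\reach\vv_t$, and $k_t$-soundness gives $\vv_t\reach k_t\fin$. Nothing can be fired in $k_t\fin$, which contradicts $(k_t+1)$-soundness. This proves the first item.

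Let $z=\sum_tk_t$. Since $\ini\in S$, the sequences $\pi_tt$ can be fired one after the other from $z\ini$. By soundness, this run extends to a run $\zeta$ that ends in $z\fin$. This proves the second item.

The places reset by $\zeta$ are exactly those of $Z$. So $z\ini+\vv\trans{\zeta}z\fin+\vv|_S$ for every marking $\vv$, by Lemma~\ref{lem:mono}. In particular,
\[
(k_t+z)\ini\reach\vu_t|_S+z\fin
\qquad\text{and}\qquad
(k_t+z)\ini\reach\vv_t|_S+z\fin .
\]
The first run and soundness imply $\vu_t|_S\reach k_t\fin$. Now let $(k,\m)$ satisfy~\eqref{eq:bal}, and let $\ell=\sum_tn_t(k_t+z)$. Runs that start and end in $\N^S$ can be added, by Lemma~\ref{lem:mono}. As $\vv_t|_S=\vu_t|_S+\Delta(t)$, we obtain
\[
(k+\ell)\ini\ \reach\ k\ini+\sum_tn_t(\vv_t|_S+z\fin)
\ =\ \m+\sum_tn_t(\vu_t|_S+z\fin)\ \reach\ \m+\ell\fin .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
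$\Leftarrow$) Let $k\ini\reach\m$. Lemma~\ref{lem:complete} gives $\m\reach k\fin+\vv$ with $\vv\in\N^Z$. The combined run starts in $\N^S$ and is not a leak, so $\vv=\zero$.

$\Rightarrow$) Condition (C1) holds by Lemma~\ref{lem:realise}. If $(k,\m)$ is balanced, then $(k+\ell)\ini\reach\m+\ell\fin$ for some $\ell$. Hence $\m\reach k\fin$, by soundness if $k+\ell>0$ and trivially otherwise. This gives (C3). It also gives (C2), by Lemma~\ref{lem:final} with $k=0$.

Suppose that $\m\trans{\pi}k\fin+\vv$ is a leak, so that $\m=k\fin-\Delta(\pi)$. Let $n$ be the length of $\pi$, let $z$ and $\zeta$ be as in Lemma~\ref{lem:realise}, and take a run $\ini\trans{\eta}\fin$. We have
\[
\m+nz\fin=(k+nz)\ini+k\Delta(\eta)+n\Delta(\zeta)-\Delta(\pi).
\]
Each transition occurs in $\zeta^n$ at least as often as in $\pi$. So $(k+nz,\m+nz\fin)$ is balanced. By Lemma~\ref{lem:realise}, for some $\ell$,
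\[
(k+nz+\ell)\ini\reach\m+(nz+\ell)\fin\trans{\pi}(k+nz+\ell)\fin+\vv .
\]
As $\vv\ne\zero$, this contradicts soundness by Lemma~\ref{lem:final}.
\end{proof}

\begin{lemma}\label{lem:three}
For arbitrary prenets, identifying the nonredundant transitions and deciding the conjunction of \textup{(C1)--(C3)} for the remaining prenet can be done in $\ACK$.
\end{lemma}

\begin{proof}
Nonredundancy is a state reachability question in a reset VASS that first puts any number of tokens in $\ini$ and then simulates the net, so (F3) applies. Condition (C1) is syntactic. The small pairs can be enumerated in polynomial space, which settles (C2).

Assume (C1) and (C2). Write a balanced pair $(k,\m)$ as a sum of small pairs. At most $k$ of them are nonzero, so $|\m|\le kB$. If $(k,\m)$ is small and $\m\reach\m'$, then $(k,\m'|_S)$ is balanced, and therefore
\begin{equation}\label{eq:bound}
\m'(S)\le B^2 .
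\end{equation}
We may thus keep the $S$-part in the state of a reset VASS of exponential size whose counters are the places of $Z$. So (C3) amounts to exponentially many state reachability questions, and (F3) applies again.
\end{proof}

\subsection{Nested resets are Ackermann-complete}\label{ssec:ack}

\begin{proposition}\label{prop:ackup}
Generalised soundness of prenets with a nested pattern is in $\ACK$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:char} and Lemma~\ref{lem:three}, it remains to decide (C4). A leak is a run between two explicit semilinear sets, and all runs are nested. So Lemma~\ref{lem:nested} applies with $K=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:acklow}
Generalised soundness is $\ACK$-hard for prenets with a single reset transition, which resets exactly two places.
\end{proposition}

\begin{proof}
We reduce from the complement of (F2). Consider a VASS with states $Q$ and $d$ counters. The places are those of $Q$, together with $\ini,\fin,g,c,x_1,x_2$ and $Y=\{y_1,\dots,y_d\}$. The transitions are the aborts $p\Rightarrow g$ for $p\in Q\cup Y\cup\{\ini,c\}$, and
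\begin{align*}
r&\colon\ g\Rightarrow c+x_2,\ \text{ resetting } x_1 \text{ and } x_2, &
\op{exit}&\colon\ c+x_2\Rightarrow\fin,\\
\op{start}&\colon\ c\Rightarrow\qsrc, &
\op{mark}&\colon\ \qtgt+x_2\Rightarrow\fin+x_1,\\
(s,\op{inc}_j,s')&\colon\ s+\ini\Rightarrow s'+y_j+x_1, &
(s,\op{dec}_j,s')&\colon\ s+y_j+x_1\Rightarrow s'+\fin .
\end{align*}
The number of tokens outside $\{x_1,x_2\}$ is invariant. A run $\qsrc(\zero)\reach\qtgt(\zero)$ with $h$ increments yields $(h+1)\ini\reach(h+1)\fin+x_1$: abort one token, fire $r$ and $\op{start}$, simulate the run, and fire $\op{mark}$. In this case the prenet is not generalised sound.

Conversely, let $k\ini\reach\m_*$, where $\m_*$ cannot reach $k\fin$. If $\m_*(\fin)<k$, then we reach $k\fin$ by firing aborts as long as possible and then repeating $r\;\op{exit}$. So $\m_*$ consists of $k\fin$ and at least one token in $\{x_1,x_2\}$. Transition $r$ occurs in the run, since $\fin$ gets marked. Consider the suffix after its last occurrence. It contains no abort, as $\m_*(g)=0$. All tokens of $Q\cup\{c\}$ must then leave by $\op{exit}$ or $\op{mark}$. Each of these consumes the unique token of $x_2$, so the token just produced in $c$ is the only one in $Q\cup\{c\}$.

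If this token takes $\op{exit}$, then $x_1$ and $x_2$ end up empty, which is not the case. So it follows a path from $\qsrc$ to $\qtgt$ and takes $\op{mark}$. Along the path, $\m(x_1)-\m(Y)$ is constant. It is nonnegative at the end, where $Y$ is empty. Since $x_1$ is empty at the beginning, so is $Y$. Hence $\qsrc(\zero)\reach\qtgt(\zero)$.
\end{proof}

\begin{remark}\label{rem:weights}
If arcs of weight two were allowed, one reset arc would suffice for this lower bound. Merge $x_1$ and $x_2$ into a place $x$. Let $r$ produce two tokens in $x$, let $\op{exit}$ consume two, and let $\op{mark}$ consume one and produce none there. If $Y$ holds $n$ tokens after the last $r$, and $\op{exit}$ and $\op{mark}$ are then fired $e$ and $e'$ times, then $\m_*(x)=2-n-2e-e'$. Since $e+e'\ge1$, this is positive only if $n=e=0$ and $e'=1$, and the proof ends as before. So the next subsection has to use the absence of weights.
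\end{remark}

\subsection{One resettable place is PSPACE-complete}\label{ssec:pspace}

\begin{proposition}\label{prop:psup}
Generalised soundness of prenets with at most one resettable place is in $\PSPACE$.
\end{proposition}

The main task is to detect leaks without solving a general reachability problem. We will see that, once one token is set aside in the resettable place, the relevant runs can be added to each other. Then only supports matter. The tool for this is the following lemma, which is a weak form of a result of Drewes and Leroux~\cite{DL15}. We include its short proof.

\begin{lemma}\label{lem:cycle}
Given a Petri net without resets and a transition $t$, deciding whether $t$ occurs in some run $\zero\reach\zero$ is in \textup{NP}.
\end{lemma}

\begin{proof}
We show that $T'$ is the set of transitions of some run $\zero\reach\zero$ iff:
\begin{enumerate}
\item[(a)] $\sum_{t\in T'}n_t(\post t-\pre t)=\zero$ for some rationals $n_t\ge1$;
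\item[(b)] $T'$ can be ordered so that each preset is contained in the union of the earlier postsets;
\item[(c)] $T'$ can be ordered so that each postset is contained in the union of the later presets.
\end{enumerate}
This suffices, as $T'$ and the orders can be guessed, and (a) is a linear program. For necessity, count occurrences, order by first occurrence, and order by last occurrence.

Conversely, by (b) and (c), the presets and the postsets of $T'$ have the same union $P'$. Runs from $\zero$ can be concatenated. So, by induction along the order of (b), there is a run $\zero\trans{\alpha}\vu$ over $T'$ where $\vu$ has support $P'$. Symmetrically, (c) gives a run $\vv\trans{\beta}\zero$ over $T'$ where $\vv$ has support $P'$. Scale the $n_t$ to integers that exceed the numbers of occurrences in $\alpha\beta$. Let $\gamma$ be a sequence over $T'$ such that each $t$ occurs $n_t$ times in $\alpha\gamma\beta$. Its effect is $\vv-\vu$. Let $n$ be its length. For $j\in[0..n]$, the marking $(n-j)\vu+j\vv$ has at least $n$ tokens in each place of $P'$, so $\gamma$ can be fired from it. Hence $\alpha^n\gamma^n\beta^n$ is a run from $\zero$ to $\zero$.
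\end{proof}

\begin{lemma}\label{lem:leak}
If $Z=\{p\}$, then the existence of a leak can be decided in $\mathrm{P}^{\mathrm{NP}}$.
\end{lemma}

\begin{proof}
Let $S'=S\setminus\{\fin\}$. We turn $\W$ into a reset Petri net $\PN$ with places $S'\cup\{p\}$ as follows:
\begin{itemize}
\item delete place $\fin$, and delete every reset transition $t$ with $p\notin\post t$;
\item remove $p$ from the preset and postset of every remaining reset transition;
\item remove $p$ from the preset and postset of every other transition that has $p$ in both;
\item add a transition $\op{drop}\colon p\Rightarrow\zero$.
\end{itemize}
Ignoring $\fin$, the steps of $\W$ between markings where $p$ is nonempty are exactly the steps of $\PN$ other than $\op{drop}$, with one extra token in $p$. Let $G$ be the set of $\m\in\N^{S'}$ such that $\m\reach\zero$ in $\PN$. Let $U\subseteq S'$ be the union of their supports. By Lemma~\ref{lem:mono}, $G$ is closed under addition. Hence:
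\begin{equation}\label{eq:U}
\text{a vector of $\N^{S'}$ is below some element of $G$ iff its support is contained in $U$.}
\end{equation}

\begin{claim}\label{cl:leak}
There is a leak iff $\W$ has a transition $t$ with $p\in\post t\setminus\pre t$ and $\post t\cap S'\subseteq U$.
\end{claim}

Given a leak, let $t$ be the transition fired from its last marking where $p$ is empty. Then $p\in\post t\setminus\pre t$. As arcs have no weights, the next marking has exactly one token in $p$. Let $\m$ be its $S'$-part. The rest of the leak, followed by drops, shows that $\m\in G$. So $\post t\cap S'\subseteq U$.

Conversely, given $t$, use~\eqref{eq:U} to choose $\m\in G$ with $\m\ge\post t|_{S'}$. In $\W$, firing $t$ from $\m-\post t|_{S'}+\pre t\in\N^S$ leads to $\m+p$, ignoring $\fin$. Take a run $\m\reach\zero$ of $\PN$ and delete its drops. By Lemma~\ref{lem:mono}, it remains a run that empties $S'$. In $\W$, it leads from $\m+p$ to a marking where $S'$ is empty and $p$ is not. This is a leak, which proves the claim.

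\begin{claim}\label{cl:rules}
The set $U$ is the least set $V\subseteq S'$ closed under these two rules, which refer to $\PN$:
\begin{enumerate}
\item[\textup{(R1)}] if $\m\in\N^{S'}$ reaches some $\m'\in\N^V$ without reset transitions, then $V$ contains the support of $\m$;
\item[\textup{(R2)}] if $t$ is a reset transition with $\post t\subseteq V$, then $\pre t\subseteq V$.
\end{enumerate}
\end{claim}

For $V=U$, both premises give a run $\m\reach\m'$ with $\m\in\N^{S'}$ and $\m'\in\N^U$. In (R2), this run is $\pre t\trans{t}\post t$. By~\eqref{eq:U}, there is $\vv\in\N^{S'}$ with $\m'+\vv\in G$. Then $\m+\vv\in G$ by Lemma~\ref{lem:mono}. So $U$ is closed under both rules.

Now let $V$ be closed, and let $\m\reach\zero$ with $\m\in\N^{S'}$. Reset transitions of $\PN$ have no normal arc from or to $p$. By inserting drops, we may thus assume that $p$ is empty just before and just after each of them. The run then splits, at markings of $\N^{S'}$, into single reset steps and runs without resets. Going backwards from $\zero$, the two rules show that all these markings lie in $\N^V$. Hence $U\subseteq V$, which proves the claim.

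\medskip
We compute $U$ by applying the rules from $V=\emptyset$ until nothing changes. To test whether (R1) adds a place $s$, take the non-reset transitions of $\PN$, a generator $\zero\Rightarrow q$ for each $q\in S'$, and a consumer $q\Rightarrow\zero$ for each $q\in V$. In any run, generators can be moved to the beginning and consumers to the end. So (R1) yields $s$ iff the generator of $s$ occurs in a run $\zero\reach\zero$. By Lemma~\ref{lem:cycle}, polynomially many NP queries suffice to compute $U$. We conclude by Claim~\ref{cl:leak}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:psup}]
Let $p$ be the resettable place, if there is one.

\emph{Nonredundancy.} Repeatedly select a new transition $t$ such that each place of $\pre t\setminus\{\ini\}$ is in the postset of a transition selected earlier. Every nonredundant transition is eventually selected. Conversely, suppose that the transitions selected before $t$ are nonredundant and do not reset $\ini$, and that each of them occurs in a run from some $k\ini$ that uses only those transitions. For each $q\in\pre t\setminus\{\ini\}$, take such a run ending with $q$ marked. Concatenate these runs from sufficiently many tokens in $\ini$, putting the one for $p$, if any, last. By Lemma~\ref{lem:mono}, $t$ can then be fired. By induction, all selected transitions are nonredundant, up to and including the first one that resets $\ini$. If there is such a transition, we reject by (C1). Otherwise, we have found exactly the nonredundant transitions, and we delete the others.

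\emph{Conditions \textup{(C2)} and \textup{(C4)}.} The former is checked by enumerating the small pairs. The latter is trivial if $Z=\emptyset$, and is checked by Lemma~\ref{lem:leak} otherwise.

\emph{Condition \textup{(C3)}.} By~\eqref{eq:bound}, this is state reachability in a system with at most $n=(B^2+1)^{|P|}$ states and at most one counter $p$, initially zero. Each step needs at most one token in $p$. It either changes $p$ by at most one, or resets it and leaves at most one token there. We claim that state reachability is unaffected if the counter is capped at $n$, i.e.\ replaced after each step by its minimum with $n$.

A capped run lifts to a real run by monotonicity. Conversely, cut a real run after each reset step. If the counter attains $n$ within a piece, then remove all cycles of states from the remaining reset-free part of that piece. What is left of this part has fewer than $n$ steps. So it can be fired under the cap, and it leaves at least one token. The reset step that ends the piece, if any, then gives the same configuration as before. This proves the claim.

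Capped configurations have polynomially many bits. So (C3) can be checked in $\textup{NPSPACE}=\PSPACE$, and we conclude by Proposition~\ref{prop:char}.
\end{proof}

The matching lower bound is due to Blondin, Mazowiecki and Offtermatt~\cite{BMO22}. Their nets may have weights, so we give an unweighted variant of their reduction.

\begin{proposition}[\cite{BMO22}]\label{prop:pslow}
Generalised soundness of prenets without resets is $\PSPACE$-hard.
\end{proposition}

\begin{proof}
Encode a linear bounded automaton with a unique accepting configuration by a Petri net with disjoint sets of places $P_1,\dots,P_n$: one set for the content of each tape cell, and one for the pair of state and head position. Each transition moves one token within each of two sets. The initial and accepting markings $\m,\m'$ have one token in each set, and deciding $\m\reach\m'$ is $\PSPACE$-hard. Add places $\ini,\fin,g_1,\dots,g_n$ and transitions
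\[
\ini\Rightarrow\m,\qquad \m'\Rightarrow\fin,\qquad g_1+\dots+g_n\Rightarrow\m,\qquad q\Rightarrow g_j\quad(q\in P_j).
\]
In a marking $\vv$ reachable from $k\ini$, each set $P_j\cup\{g_j\}$ holds $k-\vv(\ini)-\vv(\fin)$ tokens. If $\m\reach\m'$, then we can move all tokens of each $P_j$ to $g_j$ and complete the cases one at a time. So the prenet is generalised sound. Conversely, start from one token in $\ini$. After the first step and until $\fin$ is marked, every marking arises from one that is reachable from $\m$ in the original net by moving some tokens to their places $g_j$. So $\fin$ can be marked only if $\m\reach\m'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bounds are given by Proposition~\ref{prop:psup}, Proposition~\ref{prop:ackup} and Lemma~\ref{lem:final}. For the lower bounds, we use Lemma~\ref{lem:pad}. The empty pattern is an induced subgraph of every $H$, so Proposition~\ref{prop:pslow} gives the first item. If $H$ is nested and has at least two places, then its largest reset set contains two places, and Proposition~\ref{prop:acklow} gives the second item. If $H$ is not nested, then it has transitions $r_1,r_2$ and places $x_1\in Z_{r_1}\setminus Z_{r_2}$ and $x_2\in Z_{r_2}\setminus Z_{r_1}$. These induce the pattern of Proposition~\ref{prop:two}, which gives the third item by (F1).\qed

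\section{Soundness for a fixed number of cases}\label{sec:ksound}

Theorem~\ref{thm:ksound} follows from the two propositions of this section. Here $Z$ is the set of all resettable places, and $S=P\setminus Z$. No transition is deleted.

\begin{proposition}\label{prop:kdec}
The $k$-soundness problem is decidable for prenets in which any two incomparable reset sets have union $Z$.
\end{proposition}

\begin{proof}
If $\W$ is $k$-sound, then the markings reachable from $k\ini$ have finitely many $S$-parts. Indeed, otherwise Dickson's lemma yields reachable markings $\m\le\m'$ with different $S$-parts. By Lemma~\ref{lem:mono}, a run $\m\reach k\fin$ then leads from $\m'$ to a marking strictly greater than $k\fin$, contradicting Lemma~\ref{lem:final}.

We run two searches in parallel. One semi-decides that $\W$ is not $k$-sound. The other looks for $b\in\N$ such that $k\ini$ cannot cover $(b+1)s$ for any $s\in S$. One of them succeeds, so we may assume that we know $b$. Using (F3), we check that no reachable marking is strictly greater than $k\fin$. We also compute the set $D$ of markings that cannot cover $k\fin$, which is downward closed and effectively semilinear. By Lemma~\ref{lem:final}, it remains to decide whether $k\ini$ can reach $D$.

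For $\vu\in[0..b]^S$, let $U_{\vu}$ be the set of $\vv\in\N^Z$ such that $\vu+\vv$ reaches $D$ by a run $t\sigma$, where $t\in T$, $\sigma$ is nested, and $t\sigma$ resets every place of $Z$. By Lemma~\ref{lem:mono}, extra tokens in $Z$ do not change the outcome of such a run. So $U_{\vu}$ is upward closed.

Given a semilinear set $X\subseteq\N^Z$, we can decide whether $X$ meets $U_{\vu}$: for each $t$, apply Lemma~\ref{lem:nested} to the image of $\vu+X$ under $t$, the target $D$, and $K=Z\setminus Z_t$. Hence we can compute a finite set whose upward closure is $U_{\vu}$, by the argument of Valk and Jantzen~\cite{VJ85}. Namely, as long as $U_{\vu}$ has an element outside the upward closure of those found so far, we find one by exhaustive search. This terminates by Dickson's lemma.

Consider a run from $k\ini$ to $D$ that is not nested. Let $\sigma$ be its longest nested suffix, and let $t$ be the preceding transition. Then $Z_t$ is incomparable with the reset set of some transition of $\sigma$. By assumption, $t\sigma$ resets all of $Z$. Therefore $k\ini$ reaches $D$ iff it does so by a nested run, or it reaches $\vu+U_{\vu}$ for some $\vu\in[0..b]^S$. The first alternative is decidable by Lemma~\ref{lem:nested}. The second is decidable by (F3), using the reset VASS that stores the $S$-part in its state.
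\end{proof}

\begin{proposition}\label{prop:kundec}
Let $k\ge1$, and let $H$ be a pattern with two incomparable reset sets whose union misses some place of $H$. Then $k$-soundness is undecidable for reset workflow nets with pattern $H$.
\end{proposition}

\begin{proof}
Choose in $H$ transitions $r_1,r_2,r_3$ and places $x_1\in Z_{r_1}\setminus Z_{r_2}$, $x_2\in Z_{r_2}\setminus Z_{r_1}$ and $y\in Z_{r_3}\setminus(Z_{r_1}\cup Z_{r_2})$. By Lemma~\ref{lem:pad}, it suffices to consider prenets with the pattern that they induce. In it, $r_1$ resets only $x_1$, $r_2$ resets only $x_2$, and $r_3$ resets $y$ and possibly some of $x_1,x_2$.

First let $k=1$. Take a Minsky machine with states $Q$. Add states $c_0,c_1,c_2,\fin$ and edges $(c_1,\op{zero}_1,c_2)$ and $(c_2,\op{zero}_2,\fin)$. Make each state a place. Translate the zero tests by calls and returns as in Section~\ref{sec:two}, now with $r_j\colon a_j\Rightarrow b_j$ for both $j\in\{1,2\}$. Translate $(s,\op{inc}_j,s')$ by $s\Rightarrow s'+x_j+y$, and $(s,\op{dec}_j,s')$ by $s+x_j+y\Rightarrow s'$. Finally, add places $\ini,h$ and transitions
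\[
\ini\Rightarrow\qsrc,\qquad s\Rightarrow c_0\quad(s\in Q),\qquad r_3\colon c_0\Rightarrow c_1,\qquad \qtgt\Rightarrow h,\qquad h+y\Rightarrow c_0 .
\]
From one token in $\ini$, there is a single control token. Calls can always be completed. From $c_0$, the net resets $y$, $x_1$ and $x_2$, and ends in the marking $\fin$. So the prenet fails to be $1$-sound iff it can reach a marking where $h$ is marked and $y$ is empty. Such a marking is dead. Until $c_0$ is marked, $\m(y)-\m(x_1)-\m(x_2)$ equals the number of tokens destroyed by resets. So $y$ is empty at $\qtgt$ iff all zero tests were simulated correctly and both counters are zero. Hence the prenet is $1$-sound iff $\qsrc(\zero)$ cannot reach $\qtgt(\zero)$.

For $k>1$, add new initial and final places $\ini',\fin'$, places $u_j,v_j$ for $j\in[1..k]$, and transitions
\[
\ini'\Rightarrow u_1,\qquad u_j\Rightarrow u_{j'}\quad(j\ne j'),\qquad u_1+\dots+u_k\Rightarrow\ini,\qquad \fin\Rightarrow v_1+\dots+v_k,\qquad v_j\Rightarrow\fin' .
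\]
From $k\ini'$, the old prenet is started at most once, and starting it remains possible until this happens. If the old prenet is $1$-sound, the new one is thus $k$-sound. Otherwise, it can reach the dead marking above.
\end{proof}

\section{In-between soundness is Ackermann-complete}\label{sec:between}

\begin{proof}[Proof of Theorem~\ref{thm:between}]
\emph{Lower bound.} We reuse the outer frame of the undecidability proof of~\cite{BFHMO24}, and place a state reachability question inside it. Consider a reset VASS with states $Q$, counters $X$ and distinguished states $\qsrc,\qtgt$. View it as a reset Petri net with places $Q\cup X$, in which each transition moves a token within $Q$. Add places $\ini,g,\fin$ and transitions
\[
\op{start}\colon\ini\Rightarrow g+\qsrc,\qquad
\op{stop}\colon g\Rightarrow\fin,\qquad
\op{bad}\colon g+\qtgt\Rightarrow\fin+\qtgt,
\]
where $\op{start}$ and $\op{stop}$ reset all of $Q\cup X$. From $k\ini$, the places $\ini,g,\fin$ always hold $k$ tokens in total. Moreover, the $(Q\cup X)$-part is always either zero or a configuration reachable from $\qsrc(\zero)$.

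Suppose that a run $\pi$ leads from $\qsrc(\zero)$ to state $\qtgt$. For each $k\ge1$, the sequence $(\op{start}\;\op{stop})^{k-1}\,\op{start}\;\pi\;\op{bad}$ leads from $k\ini$ to a marking strictly greater than $k\fin$. So the prenet is not $k$-sound for any $k$.

Otherwise, $\op{bad}$ is never fired. Let $k\ini\reach\m$ with $k\ge1$. If $\m(\fin)<k$, then we reach $k\fin$ by firing $\op{start}$ until $\ini$ is empty and then $\op{stop}$ until $g$ is empty. If $\m(\fin)=k$, then the last token of $\fin$ was produced by $\op{stop}$, which left the dead marking $k\fin$. So $\m=k\fin$, and the prenet is generalised sound.

Use Lemma~\ref{lem:pad}, with the pattern of the prenet itself, to obtain a reset workflow net. It satisfies $\mathcal P$ iff state $\qtgt$ is unreachable. We conclude by (F3).

\medskip
\emph{Upper bound.} Consider the following property: after deleting redundant transitions, (C1)--(C3) hold, and for no $j\in[1..k]$ does $j\ini$ reach a marking strictly greater than $j\fin$. It follows from generalised soundness by Proposition~\ref{prop:char} and Lemma~\ref{lem:final}. It implies $j$-soundness for all $j\in[1..k]$ by Lemmas~\ref{lem:complete} and~\ref{lem:final}. It belongs to $\ACK$ by Lemma~\ref{lem:three} and (F3).
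\end{proof}

\section{Conclusion}

The arrangement of the reset arcs determines the complexity of generalised soundness, and only three outcomes occur: PSPACE-complete, Ackermann-complete and undecidable. Decidability holds exactly for nested patterns, which include all nets with one reset transition. For $k$-soundness, the decidable region is strictly larger. For unrestricted resets, no in-between property avoids Ackermannian complexity.

\subsection{Future work}

Theorem~\ref{thm:ksound} only concerns decidability. The algorithm of Proposition~\ref{prop:kdec} uses unbounded searches, and we have not determined the complexity of $k$-soundness for the decidable nonempty patterns. Likewise, the lower bound of Theorem~\ref{thm:between} uses unboundedly many resettable places, so the cost of the cheapest in-between property for a fixed pattern remains to be found.

\begin{thebibliography}{99}\small

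\bibitem{Aal97}
W.~M.~P. van der Aalst.
Verification of workflow nets.
In \emph{Proc.\ ICATPN}, 1997.

\bibitem{AHH09}
W.~M.~P. van der Aalst, K.~M. van Hee, A.~H.~M. ter Hofstede, N.~Sidorova, H.~M.~W. Verbeek, M.~Voorhoeve and M.~T. Wynn.
Soundness of workflow nets with reset arcs.
\emph{Transactions on Petri Nets and Other Models of Concurrency} III, 2009.

\bibitem{ACDJS17}
S.~Akshay, S.~Chakraborty, A.~Das, V.~Jagannath and S.~Sandeep.
On Petri nets with hierarchical special arcs.
In \emph{Proc.\ CONCUR}, 2017. arXiv:1707.01157.

\bibitem{AK76}
T.~Araki and T.~Kasami.
Some decision problems related to the reachability problem for Petri nets.
\emph{Theoretical Computer Science} 3(1), 1976.

\bibitem{BFHMO24}
M.~Blondin, A.~Finkel, P.~Hofman, F.~Mazowiecki and P.~Offtermatt.
Soundness of reset workflow nets.
In \emph{Proc.\ LICS}, 2024. arXiv:2503.04440.

\bibitem{BMO22}
M.~Blondin, F.~Mazowiecki and P.~Offtermatt.
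The complexity of soundness in workflow nets.
In \emph{Proc.\ LICS}, 2022. arXiv:2201.05588.

\bibitem{CCHMS23}
D.~Chistikov, W.~Czerwi\'nski, P.~Hofman, F.~Mazowiecki and H.~Sinclair-Banks.
Acyclic Petri and workflow nets with resets.
In \emph{Proc.\ FSTTCS}, 2023. arXiv:2310.01992.

\bibitem{CO21}
W.~Czerwi\'nski and \L.~Orlikowski.
Reachability in vector addition systems is Ackermann-complete.
In \emph{Proc.\ FOCS}, 2021.

\bibitem{DL15}
F.~Drewes and J.~Leroux.
Structurally cyclic Petri nets.
\emph{Logical Methods in Computer Science} 11(4), 2015. arXiv:1510.08331.

\bibitem{DFS98}
C.~Dufourd, A.~Finkel and Ph.~Schnoebelen.
Reset nets between decidability and undecidability.
In \emph{Proc.\ ICALP}, 1998.

\bibitem{DJS99}
C.~Dufourd, P.~Jan\v{c}ar and Ph.~Schnoebelen.
Boundedness of reset P/T nets.
In \emph{Proc.\ ICALP}, 1999.

\bibitem{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz and Ph.~Schnoebelen.
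Ackermannian and primitive-recursive bounds with Dickson's lemma.
In \emph{Proc.\ LICS}, 2011.

\bibitem{FS01}
A.~Finkel and Ph.~Schnoebelen.
Well-structured transition systems everywhere!
\emph{Theoretical Computer Science} 256(1--2), 2001.

\bibitem{GCL25}
R.~Guttenberg, W.~Czerwi\'nski and S.~Lasota.
Reachability and related problems in vector addition systems with nested zero tests.
In \emph{Proc.\ LICS}, 2025. arXiv:2502.07660.

\bibitem{HSV04}
K.~M. van Hee, N.~Sidorova and M.~Voorhoeve.
Generalised soundness of workflow nets is decidable.
In \emph{Proc.\ ICATPN}, 2004.

\bibitem{Ler21}
J.~Leroux.
The reachability problem for Petri nets is not primitive recursive.
In \emph{Proc.\ FOCS}, 2021.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Pot91}
L.~Pottier.
Minimal solutions of linear Diophantine systems: bounds and algorithms.
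In \emph{Proc.\ RTA}, 1991.

\bibitem{Rei08}
K.~Reinhardt.
Reachability in Petri nets with inhibitor arcs.
\emph{Electronic Notes in Theoretical Computer Science} 223, 2008.

\bibitem{Sch16}
S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory} 8(1), 2016.

\bibitem{Sch10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In \emph{Proc.\ MFCS}, 2010.

\bibitem{VJ85}
R.~Valk and M.~Jantzen.
The residue of vector sets with applications to decidability problems in Petri nets.
\emph{Acta Informatica} 21, 1985.

\end{thebibliography}

\end{document}
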